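\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[numbers,sort&compress]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global multi-time solutions of quantum Painlev\'{e}-type systems}
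\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\l aszak and Marciniak showed that their minimally quantized Painlev\'{e}-type Hamiltonians satisfy the quantum Frobenius condition. For unbounded operators this condition does not imply that the Schr\"{o}dinger equations have a common solution. We prove that for these Hamiltonians they do: every square-integrable initial state has a weak multi-time solution, defined and square-integrable for all times. This holds for any number $n\geq2$ of degrees of freedom and all real parameters, with ordinary or magnetic potentials. The solution operators are contractions, obtained from isometries into a larger Hilbert space. The proof approximates the equations by unitary difference equations that are exactly compatible.
\end{abstract}

\section{Introduction}

B\l aszak, Marciniak and Doma\'{n}ski \cite{part1,part2} deformed St\"{a}ckel systems into Painlev\'{e}-type systems with $n$ degrees of freedom and $n$ times. Each system has an ordinary or a magnetic potential. B\l aszak and Marciniak \cite{part3} then proved that minimal quantization turns the Hamiltonians into operators $\widehat{H}_r$ obeying the \emph{quantum Frobenius condition}
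\begin{equation}
i\hbar\frac{\partial\widehat{H}_r}{\partial t_s}-i\hbar\frac{\partial\widehat{H}_s}{\partial t_r}+[\widehat{H}_r,\widehat{H}_s]=0,\qquad r,s=1,\dots,n.\label{frob}
\end{equation}
This is the necessary compatibility condition for the Cauchy problem
\begin{equation}
i\hbar\frac{\partial\Psi}{\partial t_r}=\widehat{H}_r\Psi,\quad r=1,\dots,n,\qquad\Psi(t^0)=\Psi_0.\label{cauchy}
\end{equation}
Solvability of (\ref{cauchy}) is a separate question. The operators are only shown to be formally self-adjoint. The metric is in general indefinite, and the potentials may be singular and unbounded below. For symmetric differential operators, (\ref{frob}) does not guarantee even one nonzero solution (Example \ref{AB} below).

We prove that for all the systems of \cite{part3} with $n\geq2$, problem (\ref{cauchy}) has a global weak solution for every $\Psi_0$ in the Hilbert space. No sign, genericity or integrality condition is placed on the parameters. We also strengthen (\ref{frob}) itself. That condition says that the operators $\widehat{H}_r-i\hbar\partial/\partial t_r$ commute on test functions. We show that in a larger Hilbert space they have self-adjoint extensions with commuting spectral projections. We do not claim uniqueness of solutions or unitarity in the original space.

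The algebraic condition (\ref{frob}) is by now known for far more general quantum isomonodromic systems; see Sun \cite{Sun} and the references there. The solutions constructed in that literature are special. Some are integral solutions that need an integer parameter \cite{NagoyaInt,Sun}, and others come from Lax pairs at a special value of the Planck constant \cite{NS}. The general existence theorems of Petrat and Tumulka \cite{PT} assume that the Hamiltonians are bounded, or else time-independent, self-adjoint and strongly commuting. Lill, Nickel and Tumulka \cite{LNT} discuss the gap between (\ref{frob}) and solvability, and close it for a model with particle creation. We know of no earlier existence theorem for (\ref{cauchy}) with arbitrary data.

The proof uses several known ideas. The link between separation coordinates and the Gaudin model is Sklyanin's \cite{Skl}, and confluence of poles is a classical device. Our difference equations are of the type introduced by Frenkel and Reshetikhin \cite{FR}. Unitary $R$-operators built from the star--triangle relation appear in \cite{KM,DM,Ner}, and the derivation of that relation from the inversion follows Isaev \cite{Isaev}. Quantum Weyl group actions and their formal continuum limits were studied by Nagoya \cite{NagoyaA} and Kuroki \cite{Kuroki}. We add a unitary action with free phases, norm estimates for its continuum limit, and a notion of solvability that survives all the limits involved.

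Section \ref{s2} recalls the operators and states the main theorem. Section \ref{s3} constructs the unitary action. In Section \ref{s4} we use it to solve non-autonomous Gaudin systems. In Section \ref{s5} we let their poles coalesce, which proves the main theorem, and we treat the magnetic case.

\section{Quantum Painlev\'{e}-type systems and their Cauchy problem\label{s2}}

\subsection{The Hamiltonian operators}

Fix $\hbar>0$, $n\geq2$ and $m\in\{0,\dots,n+1\}$. Vi\`{e}te coordinates $q$ and separation coordinates $\lambda$ are related by
\[
u(x)=\sum_{k=0}^nq_kx^{n-k}=\prod_{j=1}^n(x-\lambda_j),\qquad q_0=1.
\]
Let $f$ be a polynomial and $c$ a rational function. Imposing
\begin{equation}
c(x)+\sum_{r=1}^nh_rx^{n-r}=\tfrac12f(x)y^2\label{curve}
\end{equation}
at the canonical pairs $(x,y)=(\lambda_j,\mu_j)$ defines the St\"{a}ckel Hamiltonians $h_r=\frac12A_r^{kl}p_kp_l+V_r$. In Vi\`{e}te coordinates $A_r$ is polynomial in $q$ and linear in $f$. The potential $V_r$ is linear in $c$, and we write $V_r^{(\alpha)}$ for the potential of $c=x^\alpha$.

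The systems of \cite{part3} with ordinary potentials have
\[
f=x^m,\qquad c(x,t)=\sum_{\alpha=-m}^{2n-m+2}c_\alpha(t)x^\alpha.
\]
Let $Q=\R^n$ if $m=0$ and $Q=\{q\in\R^n:q_n\neq0\}$ otherwise. The Hilbert space is $\cH=L^2(Q,|q_n|^{-m/2}dq)$. Put
\[
I_1=\{r:2\leq r\leq n,\ r\leq n-m+1\},\qquad I_2=\{2,\dots,n\}\setminus I_1.
\]
With $\partial_k=\partial/\partial q_k$, the Killing fields are $J_1=0$ and
\begin{equation}
\begin{aligned}
J_r&=\sum_{k=n+2-m-r}^{n-m}(n+1-m-k)\,q_{m+r-n-2+k}\,\partial_k,&&r\in I_1,\\
J_r&=-\sum_{k=n+2-m}^{2n+2-m-r}(n+1-m-k)\,q_{m+r-n-2+k}\,\partial_k,&&r\in I_2.
\end{aligned}\label{J}
\end{equation}
The minimally quantized Hamiltonians are
\begin{equation}
\begin{gathered}
\widehat{\mathcal{E}}_r=-\tfrac12\hbar^2|q_n|^{m/2}\partial_k|q_n|^{-m/2}A_r^{kl}\partial_l-i\hbar J_r,\\
\widehat{h}_r=\widehat{\mathcal{E}}_r+V_r,\qquad\widehat{H}_r=\sum_{s=1}^n\zeta_{r,s}(t)\,\widehat{h}_s.
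\end{gathered}\label{H}
\end{equation}
They are symmetric on $C_c^\infty(Q)$. We assume that the $c_\alpha$ and $\zeta_{r,s}$ are real and smooth on a convex open set $\cT\subset\R^n$, and that the matrix $\zeta$ is invertible. The systems constructed in \cite{part1,part3} have these properties with $\cT=\R^n$, and they satisfy (\ref{frob}).

We use the following relations, proved in \cite[Section 4.2]{part3}:
\begin{equation}
[\widehat{h}_r,\widehat{h}_s]=i\hbar\sum_{l=1}^nC_{rs}^l\widehat{\mathcal{E}}_l-i\hbar\bigl(J_r(V_s)-J_s(V_r)\bigr).\label{comm}
\end{equation}
Here $C_{rs}^l$ vanishes unless $l=r+s+m-n-2$. For this $l$ it equals $s-r$ if $r,s\in I_1$, equals $r-s$ if $r,s\in I_2$, and is zero otherwise.

\subsection{The main theorem}

\begin{theorem}\label{MAIN}
Suppose that the operators (\ref{H}) satisfy (\ref{frob}). Then there are a Hilbert space $\cK$ and linear isometries $Z(t):\cH\to\cK$, $t\in\cT$, such that for every $\psi\in C_c^\infty(Q)$ the map $t\mapsto Z(t)\psi$ is $C^1$ in norm and
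\begin{equation}
\frac{\partial}{\partial t_r}Z(t)\psi=\frac{i}{\hbar}Z(t)\widehat{H}_r(t)\psi,\qquad r=1,\dots,n.\label{main}
\end{equation}
\end{theorem}

By density, $Z$ is strongly continuous. Hence the product rule applies to $Z(t)\psi(t)$ whenever $\psi(t)$ is a family of test functions that is $C^1$ in $\cH$.

\begin{corollary}\label{COR}
Let $t^0\in\cT$ and $\Psi_0\in\cH$, and put $\Psi(t)=Z(t)^*Z(t^0)\Psi_0$.
\begin{enumerate}
\item[(i)] $\Psi$ solves all $n$ equations (\ref{cauchy}) in the sense of distributions on $\cT\times Q$. It is weakly continuous, satisfies $\|\Psi(t)\|\leq\|\Psi_0\|$, and tends to $\Psi_0$ in norm as $t\to t^0$.
\item[(ii)] If $\Psi_0\in C_c^\infty(Q)$, then $\|\Psi(t)\|=\|\Psi_0\|+O(|t-t^0|^k)$ for every $k$.
\item[(iii)] If $\cT=\R^n$, the operators $\widehat{H}_r-i\hbar\partial/\partial t_r$ on $C_c^\infty(\R^n\times Q)$ have strongly commuting self-adjoint extensions in a Hilbert space containing $L^2(\R^n;\cH)$.
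\end{enumerate}
\end{corollary}

\begin{proof}
(i) Differentiate $\langle\psi,\Psi(t)\rangle=\langle Z(t)\psi,Z(t^0)\Psi_0\rangle$ using (\ref{main}). Norm convergence at $t^0$ follows from weak convergence and the norm bound.

(ii) By the product rule, $Z(t)\Psi_0$ is smooth and all its derivatives at $t$ lie in the range of $Z(t)$. Taylor's formula centred at $t$ shows that the distance from $Z(t^0)\Psi_0$ to this range is $O(|t-t^0|^k)$. The square of that distance is $\|\Psi_0\|^2-\|\Psi(t)\|^2$.

(iii) The isometry $\psi(t)\mapsto Z(t)\psi(t)$ into $L^2(\R^n;\cK)$ intertwines these operators with $-i\hbar\partial/\partial t_r$.
\end{proof}

A familiar variant of Nelson's example \cite{Nelson} shows that Theorem \ref{MAIN} is not a formal consequence of (\ref{frob}).

\begin{example}\label{AB}
On $\R^2\setminus\{0\}$ take a closed real form $\alpha_1dq_1+\alpha_2dq_2$ whose period is not in $2\pi\Z$. The symmetric operators $\widehat{H}_r=\hbar(-i\partial_r+\alpha_r)$ satisfy (\ref{frob}). In the variables $q$ and $q-t$, the Schr\"{o}dinger equations read $(\partial_r+i\alpha_r)\Psi=0$. This connection has nontrivial holonomy, so the only distributional solution defined for all $t\in\R^2$ is zero.
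\end{example}

\subsection{Dilatable systems}

\begin{definition}
Let $\cD$ be a dense subspace of a Hilbert space $\cH$. Let $\bB=\sum_rB_r(t)dt_r$ be a one-form on an open set $\cT\subset\R^d$, where the $B_r(t):\cD\to\cH$ are linear and $B_r(t)\psi$ is continuous in $t$. We call $\bB$ \emph{dilatable on $\cD$} if there are linear isometries $Z(t)$ from $\cH$ into some Hilbert space such that $Z\psi$ is $C^1$ and $d(Z\psi)=iZ\bB\psi$ for all $\psi\in\cD$.
\end{definition}

Dilatability is preserved by smooth pull-backs in $t$, by orthogonal sums, and by adding exact real scalar forms. If $W(t)$ is unitary and $W(t)\psi$ is a $C^1$ family in $\cD$, then
\begin{equation}
d(ZW\psi)=iZW\bigl(W^{-1}\bB W-iW^{-1}dW\bigr)\psi.\label{gauge}
\end{equation}
It is also preserved by limits. From now on $\eps$ runs through a sequence tending to $0$.

\begin{lemma}\label{limit}
Each of the following conditions implies that $\bB$ is dilatable on $\cD$. The approximating objects need only be defined on each compact subset of $\cT$ for small $\eps$.
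\begin{enumerate}
\item[(a)] There are linear contractions $Z_\eps(t):\cH\to\cK_\eps$, piecewise strongly continuous in $t$, such that for each $\psi\in\cD$ we have $\|Z_\eps(t)\psi\|\to\|\psi\|$ and
\begin{equation}
Z_\eps(t')\psi-Z_\eps(t)\psi-i\int_t^{t'}Z_\eps\bB\psi\to0,\label{approx}
\end{equation}
uniformly over segments $[t,t']$ parallel to an axis and contained in a given compact set.
\item[(b)] There are forms $\bB_\eps$, dilatable on $\cD_\eps\subset\cH_\eps$, and isometries $\iota_\eps:\cH\to\cH_\eps$ with $\iota_\eps\cD\subset\cD_\eps$, such that $(\bB_\eps\iota_\eps-\iota_\eps\bB)\psi\to0$ locally uniformly for each $\psi\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a free ultrafilter on the sequence. On bounded sequences $(k_\eps)$ with $k_\eps\in\cK_\eps$, take the ultralimit of the inner products. Let $\cK$ be the completed quotient by null vectors, and let $Z(t)\psi$ be the class of $(Z_\eps(t)\psi)$. Then $Z(t)$ is an isometry.

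By (\ref{approx}), $\|Z_\eps(t')\psi-Z_\eps(t)\psi\|\leq C_\psi|t'-t|+o(1)$ locally uniformly for $\psi\in\cD$. Density then gives
\[
\lim_{h\to0}\,\limsup_{\eps\to0}\sup_{|t'-t|\leq h}\|(Z_\eps(t')-Z_\eps(t))\Psi\|=0\qquad\text{for all }\Psi\in\cH.
\]
So $Z$ is strongly continuous. Now take $\Psi=B_r(t)\psi$ and increase $t_r$ by $h$. The integral in (\ref{approx}) equals $hZ_\eps(t)B_r(t)\psi$ up to an error whose upper limit in $\eps$ is $o(h)$. Thus $Z\psi$ has the continuous partial derivatives $iZB_r\psi$.

(b) Compose the isometries of $\bB_\eps$ with $\iota_\eps$ and apply (a).
\end{proof}

\section{A unitary action of an affine Weyl group\label{s3}}

\subsection{The star--triangle relation with phases}

On $L^2(\R,dy)$, with $p=-i\,d/dy$, consider the unitary operators
\begin{gather*}
X(\beta,\phi)=|y|^{i\beta}e^{i\phi\sgn y},\qquad Y(\beta,\phi)=|p|^{i\beta}e^{i\phi\sgn p},\\
(I\psi)(y)=|y|^{-1}\psi(-1/y).
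\end{gather*}
For real $\beta\neq0$, let $\varphi(\beta,\gamma)$ be the continuous function of $\gamma\in\R$ determined by
\begin{equation}
e^{2i\varphi(\beta,\gamma)}=\frac{1+e^{\pi\beta}e^{2i\gamma}}{e^{\pi\beta}+e^{2i\gamma}},\qquad\varphi(\beta,0)=0.\label{phi}
\end{equation}
Equivalently, $\tan\varphi=\tanh(\pi\beta/2)\tan\gamma$. The function $\varphi$ is odd in each variable and is a Lipschitz bijection of $\R$ in $\gamma$. Uniformly in $\gamma$,
\begin{equation}
\varphi(\beta,\gamma)=\gamma\sgn\beta+O(e^{-\pi|\beta|}),\qquad|\beta|\to\infty.\label{trop}
\end{equation}

\begin{lemma}\label{star}
(a) If $\phi=\varphi(\beta,\gamma)$, then
\begin{equation}
I\,Y(\beta,\phi)\,I=X(\beta,\gamma)\,Y(\beta,\phi)\,X(\beta,-\gamma).\label{inv}
\end{equation}
(b) Let $\beta$, $\beta'$ and $\beta+\beta'$ be nonzero, and put
\begin{align*}
\phi_1&=\varphi(\beta,\gamma),&\phi_2&=\varphi(\beta+\beta',\gamma'+\phi_1),&\phi_3&=\varphi(\beta',\gamma-\phi_2),\\
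\phi_1'&=\varphi(\beta',\gamma'),&\phi_2'&=\varphi(\beta+\beta',\gamma-\phi_1'),&\phi_3'&=\varphi(\beta,\gamma'+\phi_2').
\end{align*}
Then $\phi_1+\phi_3=\phi_2'$, $\phi_1'+\phi_3'=\phi_2$ and
\begin{equation}
\begin{split}
&Y(\beta',\phi_3)X(\beta+\beta',\phi_2)Y(\beta,\phi_1)\\
&\qquad=X(\beta,\phi_3')Y(\beta+\beta',\phi_2')X(\beta',\phi_1').
\end{split}\label{st}
\end{equation}
\end{lemma}

\begin{proof}
(a) Keep $\phi$ fixed and give $\beta$ a small positive imaginary part. Then $Y(\beta,\phi)$ is convolution with the locally integrable function
\[
k(y)=-\frac{\Gamma(1+i\beta)}{\pi}|y|^{-1-i\beta}\sin\Bigl(\frac{i\pi\beta}{2}+\phi\sgn y\Bigr)
=\mathrm{const}\cdot|y|^{-1-i\beta}e^{-i\widetilde\gamma\sgn y}.
\]
By (\ref{phi}), the complex number $\widetilde\gamma$ can be chosen to tend to $\gamma$ as $\beta$ becomes real. We have $\sgn(1/y'-1/y)=\sgn(y-y')-\sgn y+\sgn y'$. So the kernel of $IYI$ is
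\[
|yy'|^{-1}k(1/y'-1/y)=|yy'|^{i\beta}e^{i\widetilde\gamma(\sgn y-\sgn y')}k(y-y').
\]
Take matrix elements between functions in $C_c^\infty(\R\setminus\{0\})$ and let $\operatorname{Im}\beta\to0$.

(b) Write $k=e^{\pi\beta}$, $k'=e^{\pi\beta'}$, $F=e^{2i\gamma}$ and $F'=e^{2i\gamma'}$. Substitution in (\ref{phi}) gives
\[
e^{2i\phi_2'}=\frac{1+k'F'+kk'F(k'+F')}{kk'(1+k'F')+F(k'+F')},\qquad
e^{2i\phi_3}=\frac{k+F}{1+kF}\,e^{2i\phi_2'}.
\]
Thus $\phi_1+\phi_3-\phi_2'\in\pi\Z$. This quantity is continuous and vanishes at $\gamma=\gamma'=0$, so it is zero. The substitution $(\beta,\gamma,\beta',\gamma')\mapsto(\beta',\gamma',\beta,-\gamma)$ gives the second identity.

In particular $Y(\beta',\phi_3)Y(\beta,\phi_1)=Y(\beta+\beta',\phi_2')$. Conjugate this by $I$ and apply (\ref{inv}) to each of the three operators:
\begin{multline*}
X(\beta',\gamma-\phi_2)Y(\beta',\phi_3)X(\beta+\beta',\phi_2)Y(\beta,\phi_1)X(\beta,-\gamma)\\
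=X(\beta+\beta',\gamma-\phi_1')Y(\beta+\beta',\phi_2')X(\beta+\beta',\phi_1'-\gamma).
\end{multline*}
Moving the two outer factors to the right-hand side gives (\ref{st}).
\end{proof}

We now transfer $Y$ to a circle of length $\ell=\pi/\eta$, where $\eta>0$. Let $\mathcal{L}_\gamma$ be the space of functions with $\Psi(z+\ell)=e^{-2i\gamma}\Psi(z)$, with the $L^2$ norm over a period. The \emph{chart centred at $z_*$} is the unitary map $C_\beta:\mathcal{L}_\gamma\to L^2(\R)$ given by
\begin{equation}
(C_\beta\Psi)(y)=\bigl(\cos\eta(z-z_*)\bigr)^{1-i\beta}\Psi(z),\qquad y=\eta^{-1}\tan\eta(z-z_*),\label{chart}
\end{equation}
where $|z-z_*|<\ell/2$. The unitary operator
\begin{equation}
\mathcal{Y}(\beta,\gamma)=C_{-\beta}^{-1}\,Y(\beta,\varphi(\beta,\gamma))\,C_\beta\label{Ycirc}
\end{equation}
does not depend on the centre. To see this, move the centre to the left by less than $\ell$. The transition map between the charts is $e^{-i\gamma}T_\beta$, where
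\[
(T_\beta\psi)(y)=g'(y)^{(1-i\beta)/2}e^{-i\gamma\sgn(y-y_g)}\psi(g(y))
\]
and $g$ is a M\"{o}bius map with $g'>0$ and pole $y_g$. The operator $T_\beta$ is a product of translations, a weighted dilation and $X(\beta,-\gamma)I$. Homogeneity of $Y$ and (\ref{inv}) give $YT_\beta=T_{-\beta}Y$, as required. (The operator (\ref{Ycirc}) is the standard intertwiner between principal series of the universal cover of $SL(2,\R)$.)

\subsection{The group action}

Fix $N\geq3$ and real numbers $\delta\neq0$ and $P$. The parameters are two real sequences $(\nu_j)$ and $(\gamma_j)$, $j\in\Z$. The $\nu_j$ are distinct, and
\begin{equation}
\nu_{j+2N}=\nu_j-\delta,\qquad\gamma_{j+2N}=\gamma_j,\qquad2\sum_{k=1}^N\gamma_{2k}=-P\ell.\label{par}
\end{equation}
Put $\beta_j=\nu_j-\nu_{j+1}$ and $\varphi_j=\varphi(\beta_j,\gamma_j)$. The reflection $s_j$ acts at all indices congruent to $j$ modulo $2N$ by
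\begin{equation}
\nu_j\leftrightarrow\nu_{j+1},\qquad\gamma_{j-1}\mapsto\gamma_{j-1}+\varphi_j,\qquad\gamma_{j+1}\mapsto\gamma_{j+1}-\varphi_j.\label{refl}
\end{equation}
In the variables $e^{\pi\beta_j}$ and $e^{2i\gamma_j}$ these are the birational reflections of Kajiwara, Noumi and Yamada \cite{KNY}. The shift $\Pi$ replaces $(\nu_j,\gamma_j)$ by $(\nu_{j-2},\gamma_{j-2})$. All these maps preserve (\ref{par}).

Consider real sequences $(z_k)$ with $z_{k+N}=z_k+1$, and put $e_k=z_k-z_{k-1}$. Let $\cH(\gamma)$ consist of the functions of such sequences that belong to $\mathcal{L}_{\gamma_{2k}}$ in each of the $N$ independent variables $z_k$ and satisfy
\[
\Psi(z_1+s,\dots,z_N+s)=e^{iPs}\Psi(z_1,\dots,z_N).
\]
These requirements are consistent by (\ref{par}). To define the norm, freeze any one variable and integrate each of the others over a period.

To each generator we attach a unitary map from $\cH(\gamma)$ to the space with the transformed parameters:
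\begin{itemize}
\item $S_{2k}$ is $\mathcal{Y}(\beta_{2k},\gamma_{2k})$ acting in the variable $z_k$.
\item $S_{2k-1}$ is multiplication by
\[
|\eta^{-1}\sin\eta e_k|^{i\beta_{2k-1}}\exp\bigl(i\varphi_{2k-1}(2\lfloor e_k/\ell\rfloor+1)\bigr).
\]
\item $(\Pi\Psi)(z')=\Psi(z)$, where $z_k'=z_{k-1}$.
\end{itemize}
In a product, each factor is taken at the parameters produced by the factors to its right.

\begin{theorem}\label{weyl}
The operator defined by a word in the $S_j$ and $\Pi^{\pm1}$, and the resulting parameters, depend only on the permutation of the $\nu_j$ that the word performs.
\end{theorem}

\begin{proof}
These permutations form the semidirect product of the affine Weyl group of type $A_{2N-1}^{(1)}$ with $\langle\Pi\rangle$. We check its defining relations.

The relation $\Pi S_j=S_{j+2}\Pi$ is a relabelling. We have $S_j^2=1$ because $s_j$ reverses the signs of $\beta_j$ and $\varphi_j$. If $j$ and $l$ are distinct and not adjacent modulo $2N$, then $s_j$ leaves $\beta_l$ and $\gamma_l$ unchanged. The operators $S_j$ and $S_l$ then commute, since they are both multiplications or involve different variables.

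For the pair $(2k,2k-1)$, use the chart for $z_k$ centred at $z_{k-1}$, always with the current value of $\beta_{2k}$. In this chart $S_{2k}=Y(\beta_{2k},\varphi_{2k})$ and $S_{2k-1}=X(\beta_{2k-1},\varphi_{2k-1})$. The braid relation is (\ref{st}) with $(\beta,\gamma)=(\beta_{2k},\gamma_{2k})$ and $(\beta',\gamma')=(\beta_{2k-1},\gamma_{2k-1})$. The two phase identities in Lemma \ref{star}(b) show that both words produce the same $\gamma_j$. For the pair $(2k,2k+1)$, centre the chart at $z_{k+1}$ and take $(\beta',\gamma')=(\beta_{2k+1},-\gamma_{2k+1})$.
\end{proof}

\section{Solvability of non-autonomous Gaudin systems\label{s4}}

Let $\Sigma=\{e\in\R^N:\sum_je_j=1\}$, with Lebesgue measure, and let $\Sigma^\times$ be the subset where no $e_j$ vanishes. For real $b_1,\dots,b_N$ put
\[
p_j=-i\frac{\partial}{\partial e_j},\qquad D_j=\tfrac12(e_jp_j+p_je_j),\qquad F_j=p_je_jp_j-\frac{b_j}{e_j}.
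\]
With $p_{jk}=p_j-p_k$, define
\begin{equation}
\begin{split}
\Omega_{jk}&=D_jD_k-\tfrac12(e_jF_k+e_kF_j)\\
&=\tfrac12\Bigl(-p_{jk}e_je_kp_{jk}+b_j\frac{e_k}{e_j}+b_k\frac{e_j}{e_k}\Bigr)-\tfrac14.
\end{split}\label{Omega}
\end{equation}
The second expression shows that $\Omega_{jk}$ acts on functions on $\Sigma^\times$. The first can be applied to any extension of such a function. The times are now $a_1<\dots<a_N$. With $a_{jk}=a_j-a_k$ we set
\begin{equation}
G_j=\sum_{k\neq j}\Bigl(\frac{\Omega_{jk}}{a_{jk}}+\kappa\,a_{jk}e_je_k\Bigr)+\kappa'e_j,\qquad\mathbf{G}=\hbar\sum_{j=1}^NG_j\,da_j.\label{G}
\end{equation}

\begin{theorem}\label{GAUDIN}
For all $N\geq3$ and all real $b_1,\dots,b_N,\kappa,\kappa'$, the form $\mathbf{G}$ is dilatable on $C_c^\infty(\Sigma^\times)\subset L^2(\Sigma)$.
\end{theorem}

We first treat $b_j>0$ and $\kappa<0$, on a larger space of test functions. The extra test functions will then give the remaining cases.

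\subsection{The continuum limit}

Let $b_j=\theta_j^2$ and $\Theta=\prod_j|e_j|^{i\theta_j}$. The operator $\Omega_{jk}^\theta=\Theta^{-1}\Omega_{jk}\Theta$ has polynomial coefficients:
\begin{equation}
2\Omega_{jk}^\theta=-p_{jk}e_je_kp_{jk}+\{\theta_ke_j-\theta_je_k,\,p_{jk}\}_++2\theta_j\theta_k-\tfrac12,\label{Otheta}
\end{equation}
where $\{\cdot,\cdot\}_+$ is the anticommutator. In the setting of Section \ref{s3}, fix $\eta_0>0$ and take
\begin{equation}
\eta=\eta_0\eps,\qquad\nu_{2k-1}=\frac{a_k}{\eps}+\theta_k,\qquad\nu_{2k}=\frac{a_k}{\eps}-\theta_k,\qquad k=1,\dots,N.\label{scal}
\end{equation}
The operator $R_k=S_{2k}S_{2k+1}S_{2k-1}S_{2k}$ interchanges $(a_k,\theta_k)$ and $(a_{k+1},\theta_{k+1})$.

For $\psi\in L^2(\Sigma)$, let $\iota\psi\in\cH(\gamma)$ be the function equal to $e^{iPz_0}\psi(e)$ on the set where $|z_k-z_0|<\ell/2$ for $1\leq k<N$. The map $\iota$ is a contraction. For small $\eps$ it preserves the norm of functions supported in a given compact set.

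\begin{lemma}\label{Rexp}
Let $1\leq k<N$ and $\Lambda=(a_k-a_{k+1})/\eps$, and let $\tau_k$ interchange $e_k$ and $e_{k+1}$. Then
\begin{equation}
R_k\iota\psi=\varrho(\Lambda)\,\iota\tau_k\Bigl(1+\frac{2i}{\Lambda}\Omega_{k,k+1}^\theta-i\Lambda\eta^2e_ke_{k+1}\Bigr)\psi+O(\eps^2).\label{Rasym}
\end{equation}
The estimate is in norm. It is uniform in $\gamma$, for $a_k-a_{k+1}$ in a compact subset of $\R\setminus\{0\}$ and $\psi$ in a bounded subset of $C_c^\infty(\Sigma)$. The number $\varrho$ has modulus one, depends only on $\Lambda$ and $\theta_k^2+\theta_{k+1}^2$, and satisfies $\varrho(-\Lambda)=\varrho(\Lambda)^{-1}$. Moreover, $R_k$ interchanges $\gamma_{2k-1}$ and $\gamma_{2k+1}$ up to $O(e^{-\pi|\Lambda|})$.
\end{lemma}

\begin{proof}
The operator acts in $z_k$ only. With $z_0=0$, the other variables are parameters in a bounded set. Use the chart centred at $(z_{k-1}+z_{k+1})/2$, and put
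\[
\theta_\pm=\theta_k\pm\theta_{k+1},\qquad\sigma=\sgn\Lambda,\qquad d_0=\tfrac12(e_k+e_{k+1}),\qquad d=\eta^{-1}\tan\eta d_0.
\]
Denote the phases of the four factors of $R_k$, from right to left, by $\phi_1,\dots,\phi_4$. The addition formula for the tangent gives
\begin{equation}
R_k=(\cos\eta d_0)^{2i\Lambda}\,C_{-\Lambda-\theta_+}^{-1}\,Y_4\,X_0\,g(y)\,Y_1\,C_{\Lambda-\theta_+},\label{Rfac}
\end{equation}
where
\[
Y_1=Y(\Lambda-\theta_+,\phi_1),\qquad X_0=X(2\Lambda,\phi_2-\phi_3),\qquad Y_4=Y(\Lambda+\theta_+,\phi_4).
\]
The function $g$ has modulus one. For $|y|$ larger than a fixed $y_0>2|d|$ it is
\begin{equation}
\begin{split}
g(y)&=(1+d/y)^{i(\Lambda+\theta_-)}(1-d/y)^{i(\Lambda-\theta_-)}\\
&=1+\frac{2i\theta_-d}{y}-\frac{i\Lambda d^2}{y^2}+O(y^{-2}+\Lambda^2y^{-4}).
\end{split}\label{g}
\end{equation}

\emph{The phases.} By (\ref{trop}) and (\ref{refl}), up to $O(e^{-\pi|\Lambda|})$,
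\begin{equation}
\begin{aligned}
\phi_1&=\sigma\gamma_{2k},&\phi_2&=\sigma\gamma_{2k-1}+\gamma_{2k},\\
\phi_3&=\sigma\gamma_{2k+1}-\gamma_{2k},\qquad&\phi_4&=\phi_1-\sigma(\phi_2-\phi_3).
\end{aligned}\label{phases}
\end{equation}
Hence $\phi_1+\phi_4=\gamma_{2k+1}-\gamma_{2k-1}$ with the same error. By (\ref{refl}), this proves the last assertion of the lemma.

\emph{The factor $g$.} In the Fourier representation one checks that, on the Schwartz space $\mathcal{S}$,
\[
y^lY_1p^l=Y_1Q_l,\qquad Q_l=\prod_{j=0}^{l-1}(yp-\Lambda+\theta_++ij).
\]
Let $\psi$ lie in a bounded subset of $\mathcal{S}$. A truncated expansion of $Q_l^{-1}$ in powers of $1/\Lambda$ gives $\psi_l$ such that, in $\mathcal{S}$,
\[
\psi_l=(-\Lambda)^{-l}\psi+O(\eps^{l+1}),\qquad Q_l\psi_l=\psi+O(\eps^{l+1}).
\]
Thus $Y_1\psi=y^lY_1p^l\psi_l+O(\eps^{l+1})$ in $L^2$, for every $l$. This has two consequences. On $|y|\leq y_0$, the norm of $Y_1\psi$ is smaller than any power of $\eps$. On $|y|>y_0$ we have, in $L^2$,
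\[
y^{-l}Y_1\psi=(-\Lambda)^{-l}Y_1p^l\psi+O(\eps^{l+1}).
\]
Using this with $l=1,2,4$ in (\ref{g}), we get
\begin{equation}
gY_1\psi=Y_1\Bigl(1-\frac{i}{\Lambda}(d^2p^2+2\theta_-d\,p)\Bigr)\psi+O(\eps^2).\label{gY}
\end{equation}

\emph{The factor $Y_4X_0Y_1$.} This unitary operator commutes with dilations, whose generator is $D=\frac12(yp+py)$. We compute it in the Mellin basis $(\varsigma p)_+^{-1/2+i\rho}$, $\varsigma=\pm1$, on which $D=-\rho$. We use
\[
\int_0^\infty x^{-\frac12+i\rho}e^{ixy}dx=\Gamma(\tfrac12+i\rho)\,|y|^{-\frac12-i\rho}\exp\Bigl[\Bigl(\frac{i\pi}{4}-\frac{\pi\rho}{2}\Bigr)\sgn y\Bigr].
\]
Let $|\rho|\leq|\Lambda|/2$ and $r=\rho-\theta_+$. In the two Fourier transforms, the parameter of this formula is $\Lambda+r$ and then $\Lambda-r$. Up to exponentially small terms, the half-line $\sgn p=\varsigma$ is sent to $\sgn y=-\sigma\varsigma$ and then to $\sgn p=-\varsigma$. Along the way the phases contribute $\varsigma(\phi_1-\sigma(\phi_2-\phi_3)-\phi_4)$, which is exponentially small by (\ref{phases}). So, up to exponentially small terms, the operator is the reflection $\tau:y\mapsto-y$ multiplied by
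\[
\exp i\Bigl(\arg\Gamma(\tfrac12+i\Lambda+ir)+\arg\Gamma(\tfrac12+i\Lambda-ir)-\frac{\sigma\pi}{2}\Bigr).
\]
By Stirling's formula this multiplier equals
\[
\varrho_0\Bigl(1+\frac{ir^2}{\Lambda}\Bigr)+O\bigl(\eps^2(1+\rho^4)\bigr),\qquad
\varrho_0=e^{-i\sigma\pi/2}\,\frac{\Gamma(\frac12+i\Lambda)}{\Gamma(\frac12-i\Lambda)}.
\]
For $|\rho|>|\Lambda|/2$ the same error bound follows from unitarity alone. The Mellin--Plancherel theorem now gives
\begin{equation}
Y_4X_0Y_1\psi=\varrho_0\,\tau\Bigl(1+\frac{i}{\Lambda}(D+\theta_+)^2\Bigr)\psi+O(\eps^2).\label{mellin}
\end{equation}

\emph{Conclusion.} On bounded sets, $e_k=d+y$ and $e_{k+1}=d-y$ up to $O(\eps^2)$. With this identification $p=p_{k,k+1}$, and (\ref{Otheta}) gives
\[
(D+\theta_+)^2-d^2p^2-2\theta_-d\,p=2\Omega_{k,k+1}^\theta+\theta_k^2+\theta_{k+1}^2+\tfrac14.
\]
On test functions, each of the two chart maps in (\ref{Rfac}) contributes $1+\frac{i}{2}\Lambda\eta^2y^2+O(\eps^2)$. The cosine contributes $1-i\Lambda\eta^2d^2+O(\eps^2)$. Their product is $1-i\Lambda\eta^2e_ke_{k+1}+O(\eps^2)$. All factors are unitary, so the errors in (\ref{gY}) and (\ref{mellin}) are not amplified. This proves (\ref{Rasym}) with $\varrho=\varrho_0\exp\bigl(i(\theta_k^2+\theta_{k+1}^2+\frac14)/\Lambda\bigr)$.
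\end{proof}

From now on $\delta=-2/\hbar$. For $\phi\in\R^N$ and $\cJ\subset\{1,\dots,N\}$ put
\[
\Theta_\cJ=\prod_{j\notin\cJ}|e_j|^{i\theta_j}\prod_{j\in\cJ}|e_j|^{-i\theta_j}e^{-i\phi_j\sgn e_j},\qquad
\cD_\phi=\sum_\cJ\Theta_\cJ\,C_c^\infty(\Sigma).
\]
The space $\cD_\phi$ contains $C_c^\infty(\Sigma^\times)$. By (\ref{Otheta}) it is preserved by the $G_j$, acting as differential operators on $\Sigma^\times$.

\begin{lemma}\label{cont}
Let $\kappa<0$, and let $b_j=\theta_j^2$ with $2\theta_j\notin\delta\Z$. Then $\mathbf{G}$ is dilatable on $\cD_\phi$ for every $\phi\in\R^N$ and $\kappa'\in\R$.
\end{lemma}

\begin{proof}
Take $\eta_0^2=-2\kappa$ and $P=2\eps\kappa'$. Fix a base point $a^0$ and define $\nu$ there by (\ref{scal}). Choose the sequence $\eps$ so that the $\nu_j$ are distinct; only countably many values are excluded. Choose $\gamma_{2j-1}$ with $\varphi(2\theta_j,\gamma_{2j-1})=\phi_j$, and choose the $\gamma_{2j}$ subject to (\ref{par}).

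The word
\[
K_j=R_{j-1}\cdots R_1\,\Pi\,R_{N-1}\cdots R_j
\]
adds $\eps\delta$ to $a_j$ and leaves the other $a_k$ and all $\theta_k$ unchanged. By Theorem \ref{weyl}, the $K_j$ commute with one another and with all $S_{2k-1}$.

Divide $K_j$ by the product of the factors $\varrho$ of its $R$-operators. This preserves the commutation relations. Indeed, for a pair $j<k$ and $\Lambda=a_{jk}/\eps$, the step $\Lambda\to\Lambda+\delta$ made by $K_j$ carries $\varrho(\Lambda)$. The reverse step, made by $K_k$, carries $\varrho(-\Lambda)=\varrho(\Lambda)^{-1}$. Also, $\varrho$ does not depend on the signs of the $\theta_k$. We therefore obtain a path-independent unitary transport on the lattice $a^0+\eps\delta\Z^N$.

On $\iota\psi$, the shift $\Pi$ permutes the $e_k$ cyclically and multiplies by $e^{iPe}$, where $e$ is the variable moved from the last place to the first. Combine this with Lemma \ref{Rexp}. The permutations cancel, and for $\Psi\in\Theta\,C_c^\infty(\Sigma)$ we find
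\begin{equation}
K_j\,\iota\Theta^{-1}\Psi=\iota\Theta^{-1}(1+2i\eps G_j)\Psi+O(\eps^2),\label{step}
\end{equation}
uniformly on compact subsets of $\{a_1<\dots<a_N\}$.

We extend (\ref{step}) to $\cD_\phi$. A lattice point in such a compact set is reached from $a^0$ in $O(1/\eps)$ steps inside a larger compact set. By Lemma \ref{Rexp}, the $\gamma_{2k-1}$ there differ from their initial values by exponentially small amounts. So for $S_\cJ=\prod_{k\in\cJ}S_{2k-1}$ and $\psi\in C_c^\infty(\Sigma)$,
\[
S_\cJ\,\iota\Theta^{-1}\Theta_\cJ\psi=\iota\psi+O(\eps^2).
\]
The operator $S_\cJ$ commutes with $K_j$ and reverses the sign of $\theta_k$ for $k\in\cJ$. Applying (\ref{step}) with the reversed signs therefore proves (\ref{step}) for $\Psi=\Theta_\cJ\psi$.

Finally, let $Z_\eps(a)$ be the map $\iota\Theta^{-1}$ at the lattice point nearest to $a$, followed by transport to $a^0$. By (\ref{step}), a step $\eps\delta$ in $a_j$ changes $Z_\eps\Psi$ by
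\[
-2i\eps Z_\eps G_j\Psi+O(\eps^2)=i\hbar\,\eps\delta\,Z_\eps G_j\Psi+O(\eps^2),
\]
with $Z_\eps$ taken at the end of the step. Summing over the steps gives (\ref{approx}) with error $O(\eps)$, and Lemma \ref{limit}(a) applies.
\end{proof}

\subsection{Arbitrary values of the parameters}

\begin{proof}[Proof of Theorem \ref{GAUDIN}]
\emph{Step 1: negative $b_j$.} Let $\kappa<0$, and let each $b_j$ be either negative or as in Lemma \ref{cont}. We obtain each negative $b_j$ from a bound state of two coinciding poles. This is an explicit form of the occurrence of discrete series in products of principal series \cite{Repka}. Since orthogonal sums preserve dilatability, we may work on one connected component of $\Sigma^\times$.

Replace each pole with $b_j<0$ by two poles $a_j$ and $a_j+\eps$, both with parameter $\theta^2$, where $2\theta\notin\delta\Z$. Write their variables as $e=e_jz$ and $e'=e_j(1-z)$. Pull the enlarged system back to the original times. The mutual term $\Omega/\eps$ of each pair cancels. By Lemmas \ref{cont} and \ref{limit}(b), the limit form at $\eps=0$ is dilatable on every $\cD_\phi$.

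By the first line of (\ref{Omega}), a pair enters this limit only through $e+e'=e_j$, $D+D'$ and $F+F'$. For a single pole $eF=(D+\frac{i}{2})^2-b$. For the pair,
\[
e_j(F+F')=\Bigl(D+D'+\frac{i}{2}\Bigr)^2-\mathsf{L},\qquad
\mathsf{L}=\partial_z\,z(1-z)\,\partial_z+\frac{\theta^2}{z(1-z)}-\frac14.
\]
Extract the Jacobian factor $|e_j|^{-1/2}$ from the wave function. Then $D+D'$ becomes $D_j$, and the limit form is (\ref{G}) with the number $b_j$ replaced by the operator $\mathsf{L}$.

The equation $\mathsf{L}w=b_jw$ has exponents $\pm i\theta$ at $z=0$ and $z=1$. At infinity it has a solution behaving like $|z|^{-1/2-\sqrt{-b_j}}$. Choose nonzero real solutions on $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, with this decay on the two outer intervals. On either side of $0$, the coefficients of the two local solutions $|z|^{\pm i\theta}(1+O(z))$ are nonzero and complex conjugate. Rescale the solution on $(-\infty,0)$ by a complex constant so that the coefficients of $|z|^{i\theta}$ agree across $0$. The coefficients of $|z|^{-i\theta}$ then have equal moduli. Hence near $0$
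\[
w=|z|^{i\theta}w_1(z)+|z|^{-i\theta}e^{-i\phi\sgn z}w_2(z),
\]
with analytic $w_1,w_2$ and real $\phi$. Rescaling on $(1,\infty)$ gives the same form at $z=1$, in the variable $1-z$ and with another phase.

Let $w_R$ be $\chi(z/R)w$ normalized in $L^2(\R)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Both $w$ and $zw'$ are square-integrable at infinity, so $\|(\mathsf{L}-b_j)w_R\|\to0$ as $R\to\infty$. Multiply test functions by one factor $|e_j|^{-1/2}w_R(z)$ for each pair. This is an isometry. The signs of the $e_j$ are fixed on our component, so it maps test functions into $\cD_\phi$ for a choice of phases independent of $R$. Lemma \ref{limit}(b) shows that $\mathbf{G}$ is dilatable.

The parameters covered so far are dense among those with $\kappa\leq0$. Lemma \ref{limit}(b) therefore proves the theorem for $\kappa\leq0$ and all real $b_j$.

\emph{Step 2: $\kappa=\varkappa^2/2>0$.} Start from the system with $\kappa=\kappa'=0$ and one additional pole, frozen at $a_0=-R$, with $b_0=\varkappa^2R^2$. Use $e_1,\dots,e_N$ as free coordinates and put $S=\sum_{j=1}^Ne_j=1-e_0$. Work on the set where $0<S<1$ and all $e_j\neq0$. By (\ref{Omega}),
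\[
e_0^{-i\varkappa R}\,\Omega_{j0}\,e_0^{i\varkappa R}=\Bigl(\varkappa R-\frac{i}{2}\Bigr)D_j-\frac12e_0F_j.
\]
Divide by $a_j+R$ and let $R\to\infty$. By Lemma \ref{limit}(b), the form
\begin{equation}
\hbar\sum_{j=1}^N\Bigl(\sum_{k\neq j}\frac{\Omega_{jk}}{a_{jk}}+\varkappa D_j\Bigr)da_j\label{twist}
\end{equation}
is dilatable on the test functions of this set.

Now take $\rho\in\R$ and a function $\chi\in C_c^\infty(-\infty,0)$ of norm one. Embed $L^2(\Sigma)$ by the isometries
\[
\psi\mapsto R^{-1/2}\chi(R^{-1}\log S)\,S^{-N/2+i\rho}\,\psi(e/S).
\]
They intertwine the operators $\Omega_{jk}$. Up to $O(1/R)$, they intertwine $D_j$ with $\rho e_j+\frac12\sum_{k\neq j}\{e_je_k,p_{jk}\}_+$. So (\ref{twist}), with $D_j$ replaced by this operator, is dilatable on $C_c^\infty(\Sigma^\times)$.

Finally apply (\ref{gauge}) with $W=\exp(i\varkappa\sum_ja_je_j)$, which replaces $p_{jk}$ by $p_{jk}+\varkappa a_{jk}$. The anticommutator terms cancel. The result is (\ref{G}) with $\kappa=\varkappa^2/2$ and $\kappa'=\varkappa(\rho+1/\hbar)$. Since $\rho$ is arbitrary, so is $\kappa'$.
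\end{proof}

\section{Solvability of quantum Painlev\'{e}-type systems\label{s5}}

\subsection{Systems with ordinary potentials}

Put $\omega_s=\sum_r\zeta_{r,s}dt_r$ and $\bH=\sum_r\widehat{H}_rdt_r=\sum_s\omega_s\widehat{h}_s$. Condition (\ref{frob}) is the vanishing of the curvature
\[
\curv\bH=d\bH+\frac{i}{\hbar}\bH\wedge\bH.
\]
We call a form \emph{scalar} if its coefficients are functions of $t$ alone. The proof of Theorem \ref{MAIN} needs two more lemmas.

\begin{lemma}\label{rigid}
Let $\bH$ be of the form (\ref{H}), with $\curv\bH$ scalar. Then
\begin{equation}
d\omega_l=\sum_{r<s}C_{rs}^l\,\omega_r\wedge\omega_s.\label{MC}
\end{equation}
Moreover, the $\omega_s$ and the value of $c$ at one point $t^0$ determine $\bH$ up to a scalar form.
\end{lemma}

\begin{proof}
By (\ref{comm}),
\begin{align*}
\curv\bH={}&\sum_l\Bigl(d\omega_l-\sum_{r<s}C_{rs}^l\,\omega_r\wedge\omega_s\Bigr)\widehat{\mathcal{E}}_l+\sum_sd(V_s\omega_s)\\
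&+\sum_{r<s}\bigl(J_r(V_s)-J_s(V_r)\bigr)\omega_r\wedge\omega_s.
\end{align*}
The principal symbols of the $\widehat{\mathcal{E}}_l$ are linearly independent, which gives (\ref{MC}).

For $0\leq\alpha<n$ the potential $V_s^{(\alpha)}$ is constant, so these $c_\alpha$ contribute only scalar terms. For the other $\alpha$, Cramer's rule expresses $V_s^{(\alpha)}$, up to sign, as an alternant in $\lambda$ divided by the Vandermonde determinant. Its set of exponents is $\{0,\dots,n-1\}$ with $n-s$ replaced by $\alpha$. These sets are distinct, so these potentials and the constant $1$ are linearly independent.

Apply linear functionals that extract their coefficients from $\curv\bH$. Each $dc_\alpha\wedge\omega_s$ with $\alpha\notin\{0,\dots,n-1\}$ is then expressed linearly through the same set of coefficients $c_{\alpha'}$. The $\omega_s$ form a coframe and $n\geq2$, so this determines $dc_\alpha$ linearly as well. Uniqueness for linear differential equations along segments finishes the proof.
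\end{proof}

Next we pass to Lebesgue measure. For the curve (\ref{curve}), define on $L^2(\R^n,dq)$
\[
\sh_r[f,c]=-\tfrac12\hbar^2\partial_kA_r^{kl}\partial_l+V_r,\qquad\sh(x)=\sum_{r=1}^n\sh_rx^{n-r}.
\]
Let $f=x^m$. In separation coordinates, the kinetic parts of $\widehat{\mathcal{E}}_r$ and $\sh_r$ are the same combination of one-variable operators, namely of $x^{m/2}\partial x^{m/2}\partial$ and of $\partial x^m\partial$ respectively. Also
\[
x^{m/4}\partial x^{m/2}\partial x^{m/4}=\partial x^m\partial+\tfrac1{16}m(3m-4)x^{m-2}.
\]
So the unitary map $\psi\mapsto|q_n|^{-m/4}\psi$ from $\cH$ to $L^2(dq)$ turns $\widehat{h}_r$ into
\begin{equation}
\sh_r[x^m,\bar{c}]-i\hbar\bigl(J_r+\tfrac12\dv J_r\bigr),\qquad\bar{c}=c+\tfrac1{32}\hbar^2m(3m-4)x^{m-2}.\label{leb}
\end{equation}
This identity is rational in $q$, so it holds on all of $Q$. The correction stays within the allowed range of exponents. We use the form (\ref{leb}) from now on.

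The second lemma is a form of Sklyanin's change of variables \cite{Skl}.

\begin{lemma}\label{skl}
Let $f$ be a real polynomial of degree $N=n+1$ with zeros $a_1<\dots<a_N$, and let $fc$ be a real polynomial of degree at most $2n+2$. Define $b_j$, $\kappa$ and $\kappa'$ by
\begin{equation}
\begin{aligned}
c/f&=\tfrac12\hbar^2b_j(x-a_j)^{-2}+O\bigl((x-a_j)^{-1}\bigr),&&x\to a_j,\\
c/f&=\hbar^2(\kappa+\kappa'/x)+O(x^{-2}),&&x\to\infty.
\end{aligned}\label{data}
\end{equation}
Then $e_j=u(a_j)/\prod_{k\neq j}a_{jk}$ defines an affine bijection $\R^n\to\Sigma$. In these coordinates,
\[
\Res_{a_j}(\sh/f)=\hbar^2G_j+\text{a real constant}.
\]
\end{lemma}

\begin{proof}
The first claim is Lagrange interpolation. An affine map preserves the divergence form of the operators, so it suffices to compare classical symbols. Here let $p_j$ denote the classical momenta conjugate to the $e_j$, and put
\[
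B_l=\sum_j\frac{e_jp_j^l}{x-a_j},\qquad
C=\hbar^2\Bigl(\sum_j\frac{b_j}{2e_j(x-a_j)}+\kappa\Bigl(x-\sum_ja_je_j\Bigr)+\kappa'\Bigr).
\]
Then $B_0(\lambda_k)=0$ and $B_1(\lambda_k)=\mu_k$. Moreover,
\[
B_1^2-B_0B_2=-\sum_{j<k}\frac{e_je_k(p_j-p_k)^2}{(x-a_j)(x-a_k)}.
\]
Consider $\frac12(B_1^2-B_0B_2)+B_0C-c/f$. By (\ref{data}), it has at most simple poles at the $a_j$ and is $O(x^{-2})$ at infinity. At $x=\lambda_k$ it equals $\frac12\mu_k^2-c/f$. By (\ref{curve}) it is therefore $\sum_rh_rx^{n-r}/f$. Taking residues gives (\ref{G}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We send $m$ poles of a Gaudin system to $0$ and the other $n+1-m$ poles to infinity.

\emph{Step 1: the motion of the poles.} Put $k_s=m+s-n-1$ and
\[
v^0=\sum_{s\in I_2}\omega_sx^{k_s},\qquad v^\infty=-\sum_{s\in\{1\}\cup I_1}\omega_sx^{k_s}.
\]
We have $[x^{k_r}\partial_x,x^{k_s}\partial_x]=(s-r)x^{k_l}\partial_x$ with $l=r+s+m-n-2$. So (\ref{MC}) says that $dv+v\wedge\partial_xv=0$, modulo $O(x^m)$ for $v^0$ and modulo $O(x^{m-n-1})$ for $v^\infty$.

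These are Maurer--Cartan equations in the finite-dimensional groups of jets of coordinate changes at $0$ and at $\infty$. Since $\cT$ is convex, they can be integrated starting from the identity at a point $t^0$. Choose real representatives of the jets, smooth in $t$ and equal to the identity at $t^0$, as follows.
\begin{itemize}
\item $\Phi_t^0$ is a polynomial with $\Phi_t^0(0)=0$. It is the identity if $m\leq1$.
\item If $m\leq n$, then $\Phi_t^\infty$ is $x$ plus a polynomial in $1/x$.
\item If $m=n+1$, then $\Phi_t^\infty=x/\rho(t)$, where $d\log\rho=\omega_1$.
\end{itemize}
The forms $\widetilde{v}=(d\Phi_t)\circ\Phi_t^{-1}$ then satisfy
\begin{equation}
\widetilde{v}^{\,0}=v^0+O(x^m),\qquad\widetilde{v}^{\,\infty}=v^\infty+O(x^{m-n-1}).\label{vt}
\end{equation}
Define
\begin{gather*}
a_j(t)=\Phi_t^0(\eps j)\quad(1\leq j\leq m),\qquad a_j(t)=\Phi_t^\infty(j/\eps)\quad(m<j\leq N),\\
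f^\eps(x,t)=\prod_{j\leq m}(x-a_j)\prod_{j>m}(1-x/a_j).
\end{gather*}
Let $t$ range over a compact convex set containing $t^0$. For small $\eps$ the $a_j$ are increasing in $j$. The polynomial $f^\eps$ is smooth in $(\eps,t)$ up to $\eps=0$, where it equals $x^m$. Fix $r_0$ so small that $(\Phi_t^0)^{-1}$ is defined for $|x|\leq r_0$ and $(\Phi_t^\infty)^{-1}$ for $|x|\geq1/r_0$.

\emph{Step 2: the potential.} Let $T(x)=x^m\bar{c}(x,t^0)/f^\eps(x,t^0)^2$. Transport it as a quadratic differential, separately near $0$ and near $\infty$:
\[
T_t(\Phi_t(x))\,\Phi_t'(x)^2=T(x).
\]
For $r_0<|x|<1/r_0$ put
\[
c^\eps(x,t)=\frac1{2\pi i}\Bigl(\oint_{|\xi|=1/r_0}-\oint_{|\xi|=r_0}\Bigr)\frac{f^\eps(\xi,t)\,T_t(\xi)}{\xi-x}\,d\xi.
\]
For $\eps>0$ this is the sum of the principal parts of $f^\eps T_t$ at the $a_j$ and its polynomial part at infinity. Thus Lemma \ref{skl} applies to $(f^\eps,c^\eps)$, and the data (\ref{data}) are those of $T_t$.

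The leading coefficient of a quadratic differential at a double pole does not depend on the coordinate. So the $b_j$ do not depend on $t$. If $m\leq n$, the same holds for $\kappa$ and $\kappa'$, because $\Phi_t^\infty=x+O(1)$. If $m=n+1$, they are multiplied by $\rho^2$ and $\rho$ respectively.

The integral shows that $c^\eps$ is smooth up to $\eps=0$. Its limit $c^0$ is a Laurent polynomial with exponents between $-m$ and $2n-m+2$, and $c^0(x,t^0)=\bar{c}(x,t^0)$.

\emph{Step 3: the approximating systems.} Take the Gaudin system with the data (\ref{data}) at $t^0$. It is dilatable by Theorem \ref{GAUDIN}. Pull it back along $t\mapsto a(t)$ if $m\leq n$, and along $t\mapsto\rho(t)a(t)$ if $m=n+1$. Then pass from $e$ to $q$ by the unitary change of variables attached to $f^\eps$ in Lemma \ref{skl}.

Let $\psi\in C_c^\infty(Q)$. For small $\eps$, no $u(a_j(t))$ vanishes on its support. So (\ref{gauge}) gives isometries $Z_\eps(t)$ with
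\begin{equation}
d(Z_\eps\psi)=\frac{i}{\hbar}Z_\eps(\bH_\eps+\mathbf{s}_\eps)\psi.\label{Zeps}
\end{equation}
Here $\mathbf{s}_\eps$ is a smooth real scalar form, and
\begin{equation}
\bH_\eps=\sum_jda_j\Res_{a_j}\frac{\sh}{f^\eps}+\delta_{m,n+1}\,\omega_1\sh_1-i\hbar\bigl(\mathbf{J}_\eps+\tfrac12\dv\mathbf{J}_\eps\bigr),\label{Heps}
\end{equation}
with $\sh_r=\sh_r[f^\eps,c^\eps]$. The form $\mathbf{J}_\eps=\sum_k(dq_k)\partial_k$ is the velocity of $q$ at fixed $e$. The middle term comes from the identities
\[
G_j(\rho a;\kappa,\kappa')=\rho^{-1}G_j(a;\rho^2\kappa,\rho\kappa'),\qquad
\sum_ja_j\Res_{a_j}\frac{\sh}{f^\eps}=\sh_1\quad(m=n+1).
\]
Differentiating $u(x)=\prod_k(x-a_k)\sum_je_j/(x-a_j)$ at fixed $e$ gives
\begin{equation}
\mathbf{J}_\eps u(x)=\sum_jda_j\Res_{\xi=a_j}\Bigl(\frac{f^\eps(x)\,u(\xi)}{f^\eps(\xi)(\xi-x)^2}+\frac{u(x)\,\partial_\xi f^\eps(\xi)}{f^\eps(\xi)(\xi-x)}\Bigr).\label{Ju}
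\end{equation}

\emph{Step 4: the limit $\eps\to0$.} Let $r_0<|x|<1/r_0$. Each function $g$ whose residues appear in (\ref{Heps}) and (\ref{Ju}) has at most simple poles at the $a_j$ and is $O(\xi^{-2})$ at infinity. Since $da_j=\widetilde{v}(a_j)$,
\[
\sum_jda_j\Res_{a_j}g=\frac1{2\pi i}\oint_{|\xi|=r_0}\widetilde{v}^{\,0}g\,d\xi-\frac1{2\pi i}\oint_{|\xi|=1/r_0}\widetilde{v}^{\,\infty}g\,d\xi.
\]
The second integral is omitted if $m=n+1$. The right-hand side is smooth up to $\eps=0$, where $f^\eps=\xi^m$. There the remainders in (\ref{vt}) contribute nothing, and neither does the second term of (\ref{Ju}).

The first two terms of (\ref{Heps}) therefore tend to $\sum_s\omega_s\sh_s[x^m,c^0]$. For the third we get
\[
\mathbf{J}_\eps u\to\sum_{s\in I_1}\omega_s\,x^m\partial_x[x^{s-n-1}u]_+-\sum_{s\in I_2}\omega_s\,x^m\partial_x[x^{s-n-1}u]_-,
\]
where $[\,\cdot\,]_+$ keeps the nonnegative powers of $x$ and $[\,\cdot\,]_-$ the negative ones. The coefficient of $x^{n-k}$ in $x^m\partial_x(x^{s-n-1}u)$ is $(n+1-m-k)q_{m+s-n-2+k}$. Comparison with (\ref{J}) shows that $\mathbf{J}_\eps\to\sum_s\omega_sJ_s$.

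Thus the coefficients of $\bH_\eps$ converge, with all derivatives and locally uniformly on $\cT\times Q$, to those of a form $\bH_0$. This form is $\bH$ with $\bar{c}$ replaced by $c^0$.

\emph{Step 5: the scalar terms.} Differentiate (\ref{Zeps}) once more. Since $Z_\eps$ is injective, $\curv\bH_\eps=-d\mathbf{s}_\eps$. Hence $\curv\bH_0$ is scalar. By Lemma \ref{rigid}, $\bH_0=\bH+\mathbf{s}$ for a real scalar form $\mathbf{s}$. Consequently
\[
d(\mathbf{s}_\eps+\mathbf{s})\to-\curv\bH_0+d\mathbf{s}=-\curv\bH=0.
\]
The homotopy formula on a convex set gives real functions $\beta_\eps(t)$ such that $\mathbf{s}_\eps+\mathbf{s}-d\beta_\eps\to0$ locally uniformly. The isometries $e^{-i\beta_\eps/\hbar}Z_\eps$ then satisfy the hypothesis of Lemma \ref{limit}(a) for $\bB=\bH/\hbar$. This proves the theorem.
\end{proof}

\begin{example}
(The non-autonomous H\'{e}non--Heiles system of \cite[Example 1]{part3}.) Here $n=2$, $m=1$ and $\omega_s=dt_s$. Up to terms that give scalars,
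\[
c=-x^4-3t_2x^3-(t_1+3t_2^2)x^2-\tfrac14a\,x^{-1}.
\]
In the flat coordinates $q_1=-x_1$, $q_2=-x_2^2/4$, the first operator is, up to a scalar,
\begin{align*}
\widehat{H}_1={}&-\tfrac12\hbar^2\Delta+x_1^3+\tfrac12x_1x_2^2+a\,x_2^{-2}\\
&+3t_2\bigl(x_1^2+\tfrac14x_2^2\bigr)+(t_1+3t_2^2)x_1.
\end{align*}
We have $v^\infty=-dt_1/x-dt_2$ and $\Phi_t^\infty=x-t_2-t_1/x$. The three poles are $a_1=\eps$ and $a_j=j/\eps-t_2-\eps t_1/j$ for $j=2,3$. Transporting $T=-x^3+O(1)$ gives
\[
T_t=-x^3-3t_2x^2-(t_1+3t_2^2)x+O(1),
\]
in agreement with $c/x$. Although the potential is unbounded below, the two Schr\"{o}dinger equations have a common weak solution for all $t\in\R^2$, for every real $a$ and every initial state.
\end{example}

\subsection{Systems with magnetic potentials}

The magnetic operators $\widehat{H}_r^B$ of \cite{part3} come from curves containing the terms $\sum_{\gamma=0}^{n+1}d_\gamma(t)x^\gamma y$. Put
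\[
S(q,t)=\sum_{\gamma\neq m-1}\frac{d_\gamma(t)}{\gamma-m+1}\sum_{j=1}^n\lambda_j^{\gamma-m+1}+d_{m-1}(t)\log|q_n|,
\]
with $d_{-1}=0$. This function is real and smooth on $Q\times\R^n$. We use the equivalence established in \cite[Theorem 4]{part1} and \cite[Section 5]{part3}: for the coefficients $d_\gamma(t)$ constructed there, the substitution $\Psi=e^{iS/\hbar}\Psi'$ turns the magnetic Schr\"{o}dinger equations into those of a system (\ref{H}) satisfying (\ref{frob}).

\begin{theorem}
Theorem \ref{MAIN} and Corollary \ref{COR} hold for the magnetic operators $\widehat{H}_r^B$ of \cite{part3}, for all $n\geq2$, all $m\in\{0,\dots,n+1\}$ and all real values of their parameters.
\end{theorem}

\begin{proof}
Let $Z(t)$ be given by Theorem \ref{MAIN} for the equivalent ordinary system. Multiplication by $e^{-iS/\hbar}$ is unitary and preserves $C_c^\infty(Q)$. By (\ref{gauge}), the isometries $Z(t)e^{-iS/\hbar}$ satisfy (\ref{main}) with $\widehat{H}_r^B$. The proof of Corollary \ref{COR} applies unchanged.
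\end{proof}

\section{Conclusions}

For the quantum Painlev\'{e}-type systems of \cite{part3}, ordinary or magnetic, the multi-time Cauchy problem has a global weak solution for every initial state. The same is true of the non-autonomous Gaudin systems (\ref{G}). Both results come from an exactly compatible unitary discretization, together with the stability of (\ref{main}) under limits.

Two questions remain open. The first is whether one can take $\cK=\cH$ with unitary $Z(t)$. Corollary \ref{COR}(ii) gives conservation of the norm to all orders at the initial time, but it does not exclude a later loss. The second is to describe all the solutions. The phases $\phi_j$ of Section \ref{s4} act as boundary conditions at the poles, and it would be useful to know which of them survive the confluence.

\end{document}
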